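\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gltheorem}{Gy\H{o}ri--Lov\'{a}sz Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GLPartition}{\textsc{GL-Partition}\xspace}
\newcommand{\Grow}{\textsc{Grow}\xspace}
\newcommand{\Jump}{\textsc{Jump}\xspace}

\title{A Short Route from Connected Dominating Sets\\ to Connected Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gy\H{o}ri and Lov\'{a}sz, a $k$-connected graph can be split
into $k$ connected parts of any prescribed sizes, each around a prescribed
terminal. Niklanovits, Simonov, Verma and Zeif proved that such a partition can
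be found in polynomial time when a partition of the graph into $k$ connected
dominating sets is given.

We give a short proof of their theorem. The algorithm is one greedy loop that
changes the state of each vertex at most twice, and a pigeonhole argument shows
that it never gets stuck. It treats all placements of the terminals alike, and
uses no recursion, flows or matchings. It can also be implemented in linear
time.
\end{abstract}

\section{Introduction}

Dividing a network into connected regions of given sizes is a basic allocation
task. Small separators are an obstacle to it: in a star, only one region can
have more than one vertex. Gy\H{o}ri~\cite{Gyori} and Lov\'{a}sz~\cite{Lovasz}
showed that they are the only obstacle, even if every region has to contain a
vertex chosen in advance.

\begin{definition}
An instance $(G,k,C,N)$ of \GLPartition consists of a graph $G=(V,E)$, a set
$C=\{c_1,\ldots,c_k\}$ of $k$ distinct vertices called \emph{terminals}, and a
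list $N=(n_1,\ldots,n_k)$ of positive integers with sum $|V|$. A solution, or
\emph{GL-partition}, is a partition $V_1,\ldots,V_k$ of $V$ in which every $V_i$
contains $c_i$, has exactly $n_i$ vertices, and induces a connected subgraph.
\end{definition}

\begin{gltheorem}
If $G$ is $k$-connected, then every instance $(G,k,C,N)$ has a GL-partition.
\end{gltheorem}

Neither of the original proofs gives an efficient algorithm. For a long time,
polynomial running time was known only in special cases, such as
$k\le 4$~\cite{Suzuki,Wada,Hoyer} and chordal graphs~\cite{Casel}.

Niklanovits, Simonov, Verma and Zeif~\cite{NSVZ} replaced $k$-connectivity by a
stronger assumption, namely a partition of $V$ into $k$ connected dominating
sets (a \emph{CDS partition} of size $k$). This does imply $k$-connectivity,
since deleting fewer than $k$ vertices leaves one of the sets intact. Their main
theorem turns a given CDS partition of size $k$ into a GL-partition in
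polynomial time. Together with constructions of CDS partitions, it covers
$\Omega(k\log^2 n)$-connected graphs, $4k$-connected convex bipartite graphs,
and $k$-connected biconvex and interval graphs.

\paragraph*{Our contribution}
We give a short, self-contained proof of the main theorem of~\cite{NSVZ}, with a
linear bound on the running time.

\begin{theorem}\label{thm:main}
Given an instance $(G,k,C,N)$ of \GLPartition and a CDS partition of $G$ of size
$k$, a GL-partition can be computed in polynomial time. In fact, $O(|V|+|E|)$
time suffices.
\end{theorem}

The proof in~\cite{NSVZ} has two levels. The inner level assumes that all
terminals lie in one dominating set. It assigns the vertices tentatively to the
parts, classifies the parts as over- or under-supplied, and repairs the
assignment. The outer level groups the dominating sets, selects a group with
enough vertices, solves it, trims the result, and restarts on a smaller
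instance. Altogether this takes five procedures and eight lemmas.

We keep one idea from~\cite{NSVZ}: a part that runs short of vertices is given a
terminal-free dominating set and grows along it, taking over vertices that other
parts hold only tentatively. The difference is that we make tentative
assignments one at a time and never overfill a part. An unassigned vertex then
exists until the very end, and it forces every dominating set that has been
entered to contain a vertex from which some part can still grow. Each part grows
from only one set at a time, so a part that is stuck always finds a set that
nobody has entered. This count makes the special case, the classification, the
grouping, the trimming and the restarts unnecessary.

\paragraph*{Related work}
In 2026, Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani~\cite{HJKM} solved
\GLPartition in polynomial time on all $k$-connected graphs. Their result is
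much more general, and gives a second proof of the polynomial bound in
Theorem~\ref{thm:main}. It is also considerably more involved: it maintains,
under edge contractions, an assignment of vertices to terminals that is defined
through minimum vertex cuts and computed by maximum flows. We use no result
of~\cite{NSVZ} or~\cite{HJKM}.

Growing disjoint connected sets from the terminals, and arguing that $k-1$ parts
cannot block the remaining one, goes back to Gy\H{o}ri's proof; see the
exposition by Hoyer and Thomas~\cite{HT}. Weighted versions of the
Gy\H{o}ri--Lov\'{a}sz theorem appear in~\cite{Chen,CCI}. For the relation
between connectivity and the size of CDS partitions we refer
to~\cite{CGK,CGGHK}.

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the
algorithm and the whole proof that it is correct and runs in polynomial time.
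Section~\ref{sec:conclusion} concludes. The data structures for the linear bound
are described in Appendix~\ref{sec:linear}.

\section{Preliminaries}\label{sec:prelim}

We consider a finite, simple, undirected graph $G=(V,E)$ with $n$ vertices and
$m$ edges, and write $[k]=\{1,\ldots,k\}$. A set $D\subseteq V$ is a
\emph{connected dominating set} if $G[D]$ is connected and every vertex outside
$D$ has a neighbor in $D$. Throughout, $D_1,\ldots,D_k$ is the given partition
of $V$ into connected dominating sets. We call these sets \emph{classes}, and
say that the vertices of $D_j$ have \emph{color} $j$. The word \emph{part} is
reserved for the sets $V_1,\ldots,V_k$ under construction.

\section{From CDS Partition to GL-partition}\label{sec:main}

\noindent\textbf{Intuition of Algorithm~\ref{alg:main}:}
Each part consists of a connected core, which it keeps for good, and of leaves
attached to the core, which it may lose without becoming disconnected. The core
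spreads inside one class, even through the leaves of other parts, and picks up
unassigned neighbors from other classes as leaves. A part that is too small and
can do neither of these things continues in a class that no core has entered.

\medskip
\noindent\textbf{Description of Algorithm~\ref{alg:main}:}
We maintain disjoint parts $V_1,\ldots,V_k$. A vertex that lies in no part is
\emph{free}. A vertex that lies in a part is either \emph{fixed} (in the core)
or \emph{loose} (a leaf). Thus every vertex has one of three \emph{states}.
A neighbor $v$ of a fixed vertex $u$ is \emph{available to $u$} if
\begin{center}
$v$ is free,\quad or\quad $v$ is loose and has the same color as $u$.
\end{center}
A fixed vertex is \emph{active} if some neighbor is available to it. To
\emph{move} $v$ to $V_i$ means to delete $v$ from its current part, if it has
one, and add it to $V_i$; we allow $v$ to lie in $V_i$ already. All choices in
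the algorithm are arbitrary.

\begin{algorithm}[ht]
\caption{GL-partition from a CDS partition}\label{alg:main}
\begin{algorithmic}[1]
\Require An instance $(G,k,C,N)$ and a CDS partition $D_1,\ldots,D_k$ of $G$
\State Set $V_i\gets\{c_i\}$ and make $c_i$ fixed, for every $i\in[k]$
\While{there is a part $V_i$ with $|V_i|<n_i$}
  \If{$V_i$ contains an active vertex $u$}\Comment{\Grow}
    \State Move to $V_i$ a vertex $v$ that is available to $u$
    \State Make $v$ fixed if it has the color of $u$, and loose otherwise
  \Else\Comment{\Jump}
    \State Choose a class $D_j$ with no fixed vertex, and a neighbor
           $v\in D_j$ of $c_i$\label{line:jump}
    \State Move $v$ to $V_i$ and make it fixed
  \EndIf
\EndWhile
\State \Return $V_1,\ldots,V_k$
\end{algorithmic}
\end{algorithm}

The main point to prove is that the choice in line~\ref{line:jump} is possible.
The first lemma is where the connectivity of the classes is used.

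\begin{lemma}\label{lem:active}
If some vertex is free, then every class that contains a fixed vertex contains
an active vertex.
\end{lemma}

\begin{proof}
Let $D_j$ contain a fixed vertex. If it also contains a vertex that is not
fixed, then the connected graph $G[D_j]$ has an edge $uv$ with $u$ fixed and $v$
not fixed, and $v$ is available to $u$. Otherwise all of $D_j$ is fixed. A free
vertex then lies outside $D_j$, so it has a neighbor $u\in D_j$, and it is
available to $u$.
\end{proof}

The algorithm maintains two invariants for every $i\in[k]$. Both hold at the
start, when $V_i=\{c_i\}$.
\begin{description}
\item[(I1)] We have $|V_i|\le n_i$. The fixed vertices of $V_i$ include $c_i$
  and induce a connected subgraph, and every loose vertex of $V_i$ is adjacent
  to one of them.
\item[(I2)] All active vertices of $V_i$ have the same color.
\end{description}

\begin{lemma}\label{lem:step}
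If the invariants hold at the start of an iteration, then the iteration can be
carried out and preserves them. Moreover, it advances one vertex in the order
$\text{free}<\text{loose}<\text{fixed}$, and changes the state of no other
vertex.
\end{lemma}

\begin{proof}
Let $V_i$ be the chosen part. A \Grow step is possible by the definition of an
active vertex, so suppose that $V_i$ has no active vertex. By (I2), the active
vertices of the other $k-1$ parts have at most $k-1$ colors in total. Hence some
class $D_j$ has no active vertex. Some vertex is free, because $|V_i|<n_i$ and
no part exceeds its prescribed size. By Lemma~\ref{lem:active}, $D_j$ therefore
has no fixed vertex. In particular $c_i\notin D_j$, so $c_i$ has a neighbor in
$D_j$, and the \Jump step is possible.

In either step only $v$ changes its part or state, and $v$ was not fixed before.
If $v$ was free, it becomes loose or fixed; if it was loose, it becomes fixed.
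This proves the last claim.

For (I1), note that no part loses a fixed vertex, that $v$ has a fixed neighbor
in $V_i$ (namely $u$ or $c_i$), and that only $V_i$ can gain a vertex.

For (I2), note that states only advance, so a neighbor that is unavailable to a
fixed vertex remains unavailable to it. The only vertex that can become active
is therefore $v$, and only if it becomes fixed. In a \Grow step, $v$ then has
the color of $u$, which was the color of all active vertices of $V_i$. In a
\Jump step, $V_i$ has no other active vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex can advance at most twice, so by Lemma~\ref{lem:step} the loop ends
after at most $2n$ iterations. At that point, by (I1), every part $V_i$ contains
$c_i$, induces a connected subgraph, and has exactly $n_i$ vertices. The parts
are disjoint and their sizes sum to $n$, so they form a GL-partition. Each
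iteration can be performed by scanning the graph, which gives polynomial running
time. Lemma~\ref{lem:linear} in the appendix improves this to $O(n+m)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Given a CDS partition, a GL-partition can be found greedily and in linear time.
In each application in~\cite{NSVZ}, the running time is thus linear apart from
the construction of the CDS partition, which we have not revisited.

The same proof allows positive integer vertex weights $w$ with maximum
$w_{\max}$, and targets $n_1,\ldots,n_k$ with sum $w(V)$. Run the loop as long as
some vertex is free, and choose a part with $w(V_i)<n_i$, which then exists.
Replace the size bound in (I1) by $w(V_i)\le n_i+w_{\max}-1$; nothing else
changes. The result is a connected partition with the guarantee of the weighted
Gy\H{o}ri--Lov\'{a}sz theorem~\cite{Chen,CCI}.

Our argument does not apply to all $k$-connected graphs, since these need not
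have a CDS partition of size $k$~\cite{CGK}. It would be interesting to know
whether the general result of~\cite{HJKM} has a similarly short proof.

\appendix

\section{Linear-Time Implementation}\label{sec:linear}

\begin{lemma}\label{lem:linear}
If $G$ is given by adjacency lists, then Algorithm~\ref{alg:main} can be
implemented in time $O(n+m)$.
\end{lemma}

\begin{proof}
We store the color, state and part of every vertex, the size of every part, and
a doubly linked list of the parts with $|V_i|<n_i$. These data take constant
time to update in each of the at most $2n$ iterations, and they allow us to test
in constant time whether a given neighbor of a fixed vertex is available to it.

For \Grow steps, each part $V_i$ has a list $L_i$ of ordered pairs. When a vertex
$u$ becomes fixed in $V_i$, including $c_i$ at the start, we insert $(u,v)$ into
$L_i$ for every neighbor $v$ of $u$. At most $2m$ pairs are inserted overall. In
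an iteration for $V_i$, we delete pairs from $L_i$ until we have deleted a pair
$(u,v)$ with $v$ available to $u$, and we perform \Grow with this pair. After
that step, $v$ is no longer available to $u$. Since availability is never
regained, no deleted pair is needed later. Hence, if $L_i$ runs out before a
suitable pair is found, then $V_i$ has no active vertex, and we perform \Jump.

For \Jump steps, we keep a list of the classes with no fixed vertex. Initially
these are the classes without a terminal. A \Grow step can fix a vertex only in
the class of the fixed vertex $u$, so it does not affect this list. A \Jump step
removes one class $D_j$ from the list, and finds a neighbor of $c_i$ by scanning
the adjacency lists of the vertices of $D_j$. Each class is scanned at most
once, so all \Jump steps together take time $O(n+m)$.
\end{proof}

\end{document}
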